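\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\fraknp}{\mathfrak{n}^+}
\newcommand{\fraknm}{\mathfrak{n}^-}
\newcommand{\of}{\overline{f}}

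\title[A Short Proof of the SLP for Relative Invariants]%
{A Short Proof of the Strong Lefschetz Property for Relative Invariants
of Commutative Parabolic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof, uniform in all types, of the theorem of
Nagaoka and Wachi on the strong Lefschetz property and the Lefschetz
elements of Gorenstein algebras generated by relative invariants of
commutative parabolic type.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\CC[\partial_1,\ldots,\partial_N]$ act on $Q=\CC[x_1,\ldots,x_N]$
by $\partial_j=\partial/\partial x_j$.
A nonzero form $F\in Q$ of degree $c$ determines the graded Artinian algebra
\[
A=R/\Ann_R(F)=\bigoplus_{i=0}^c A_i,
\qquad
\Ann_R(F)=\{P\in R\mid PF=0\},
\]
known as the \emph{Gorenstein algebra generated by $F$}.
No nonzero form of degree $d$ is killed by all of $R_d$.
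Hence $(P,P')\mapsto PP'F$ is a perfect pairing between $A_i$ and $A_{c-i}$,
and $\dim A_i=\dim A_{c-i}$.

\begin{definition}[Strong Lefschetz property]
We call $L\in R_1$ a \emph{Lefschetz element} of $A$ if multiplication by
$L^{c-2i}$ maps $A_i$ bijectively onto $A_{c-i}$ whenever $0\le i\le c/2$.
The algebra $A$ has the \emph{strong Lefschetz property} if it has a
Lefschetz element.
\end{definition}

Stanley \cite{St} and Watanabe \cite{Wat} established this property when $F$
is a monomial. For general $F$ it is equivalent to the nonvanishing of all
the higher Hessians of $F$ (Maeno--Watanabe \cite[Theorem~3.1]{MW}),
a condition that is usually hard to verify.

Nagaoka--Wachi \cite{NW} proved the property for all powers of the basic
relative invariant of a regular prehomogeneous vector space of commutative
parabolic type, and they determined the Lefschetz elements.
Their proof identifies $A$ with the simple quotient of a generalized Verma
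module and then applies the representation theory of $\fraksl_2$.
The identification rests on Schmid's decomposition \cite{Sch}, on
$b$-functions, and on Wachi's description of the maximal submodule \cite{Wac}.
The Lefschetz elements are found from the classification of orbits \cite{MRS}.

Earlier, Looijenga--Lunts \cite[(2.10), (2.11)]{LL} had constructed
Frobenius algebras with a dense orbit of Lefschetz elements from
representations of the Lie algebras attached to Jordan algebras.
There too the Lefschetz property comes from $\fraksl_2$.
Recently Xie \cite{Xie} treated the first power of the symmetric determinant,
including the case of odd characteristic, by means of subset-inclusion maps.

In this paper we prove the full theorem of Nagaoka and Wachi without
representation theory and without any classification.
The idea is to estimate the order of vanishing of $PF$ at the point $L$,
where $P\in R_i$ and $F(L)\neq0$.
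If $L^{c-2i}PF=0$, then this order exceeds $i$, by Taylor's formula.
On the other hand, the Jacobi identity shows that $\varphi=\grad\log F$ is a
local coordinate system at $L$ in which $PF/F$ is a polynomial of degree $i$.
So the order is at most $i$ unless $PF=0$.

The ingredients are classical.
The map $\grad\log F$ is a basic tool of Sato--Kimura \cite{SK}.
Lemmas~\ref{lem:bracket} and~\ref{lem:derivative} below are Lie-algebraic
forms of known facts: the link between regularity and $\fraksl_2$-triples
\cite{MRS}, and the formula for the derivative of the inverse in a Jordan
algebra \cite{FK}.
For a Jordan determinant, \eqref{eq:q} is a weak form of the identities of
Cayley type in \cite{FK}.
Reading powers of linear forms as conditions on multiplicities goes back at
least to Emsalem--Iarrobino \cite{EI}, and bounding a multiplicity by the
degree of a Cremona transform is an old device.
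What appears to be new is their combination in
Proposition~\ref{prop:criterion}.
Everything we use from these sources is proved below.

Section~\ref{sec:pv} fixes the notation for prehomogeneous vector spaces.
The theorem is stated in Section~\ref{sec:main}, and Section~\ref{sec:proof}
contains the proof.

\section{Prehomogeneous vector spaces of commutative parabolic type}
\label{sec:pv}

\begin{definition}[Prehomogeneous vector space]
A representation $V$ of a complex Lie group $K$ is \emph{prehomogeneous} if
one of its orbits is Zariski open.
A \emph{relative invariant} is a nonzero polynomial $F$ on $V$ that satisfies
$F(gv)=\chi(g)F(v)$ for a holomorphic character $\chi$ of $K$ and all
$g\in K$, $v\in V$.
\end{definition}

\begin{definition}[Commutative parabolic type]
Let $G$ be a complex Lie group with simple Lie algebra $\frakg$.
Let $\frakp=\frakk\oplus\fraknp$ be a Levi decomposition of a maximal
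parabolic subalgebra whose nilpotent radical $\fraknp$ is commutative.
Write $\fraknm$ for the opposite of $\fraknp$, and $K\subset G$ for the
connected subgroup with Lie algebra $\frakk$.
The representations $(K,\Ad,\mathfrak{n}^{\pm})$ are the
\emph{prehomogeneous vector spaces of commutative parabolic type}.
They are \emph{regular} if they have a nonconstant relative invariant.
In that case an irreducible relative invariant is called \emph{basic}.
\end{definition}

The basic relative invariants are the determinants of square and of symmetric
matrices, the Pfaffians, the nondegenerate quadratic forms, and a cubic in
$27$ variables (see \cite[Section~2]{NW}). This list plays no part in the proof.

Choose a Cartan subalgebra $\frakh\subset\frakk$ and simple roots for which
$\frakp$ is standard. Exactly one simple root is not a root of $\frakk$.
Let $H\in\frakh$ take the value $1$ on this root and $0$ on the other simple
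roots. We need only the following standard facts.
\begin{enumerate}[(F1)]
\item
$\frakg=\fraknm\oplus\frakk\oplus\fraknp$, and $\ad H$ acts on the three
summands as $-1$, $0$, $1$.
In particular, both $\fraknp$ and $\fraknm$ are commutative, and
$[\fraknp,\fraknm]\subset\frakk$.
\item
The center of $\frakk$ is $\CC H$.
\item
The Killing form $(\ ,\ )$ is nondegenerate on $\frakk$, and it pairs
$\fraknp$ perfectly with $\fraknm$.
\end{enumerate}
Since $\exp(tH)$ acts on $\fraknm$ as the scalar $e^{-t}$, every relative
invariant on $\fraknm$ is homogeneous.

\section{Main theorem}
\label{sec:main}

We take $Q=\CC[\fraknm]$.
By (F3), the ring $R=\CC[\fraknp]$ is the symmetric algebra of $\fraknm$.
It acts on $Q$, with $a\in\fraknm=R_1$ acting as the directional derivative
$\partial_a$. Thus an element of $R_1$ is both an operator on $Q$ and a point
at which elements of $Q$ can be evaluated.

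\begin{theorem}[Nagaoka--Wachi \cite{NW}]
\label{thm:main}
Suppose that $(K,\Ad,\fraknm)$ is a regular prehomogeneous vector space of
commutative parabolic type, with basic relative invariant $\of$.
Let $s\ge1$ be an integer and $F=\of^{\,s}$.
Then $R/\Ann_R(F)$ has the strong Lefschetz property.
For every $s$, its set of Lefschetz elements is the open $K$-orbit in
$\fraknm$, and this orbit is $\{L\in\fraknm\mid\of(L)\ne0\}$.
\end{theorem}

\begin{example}[Type $({\rm C}_n,n)$]
\label{ex:C}
For $\frakg=\mathfrak{sp}_{2n}$, the spaces $\fraknp$ and $\fraknm$ are the
upper right and lower left blocks. Each is a copy of the space $\Sym_n$ of
symmetric matrices, and $\of(y)=\det y$.
The Lefschetz elements for $(\det y)^s$ are the invertible symmetric matrices.
\end{example}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{The logarithmic gradient}

Let $F$ be as in Theorem~\ref{thm:main}, with degree $c>0$ and character
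$\chi$, and put $\Omega=\{y\in\fraknm\mid F(y)\neq0\}$.
Using (F3), define $\varphi:\Omega\to\fraknp$ by
\[
(\varphi(y),a)=\frac{\partial_aF(y)}{F(y)}
\qquad(a\in\fraknm).
\]

\begin{lemma}[Infinitesimal relative invariance]
\label{lem:bracket}
There is a constant $\kappa\ne0$ such that $[\varphi(y),y]=\kappa H$ for all
$y\in\Omega$.
\end{lemma}

\begin{proof}
For $Z\in\frakk$, differentiate $F(\Ad(\exp tZ)y)=\chi(\exp tZ)F(y)$ at $t=0$.
This gives
\[
d\chi(Z)=(\varphi(y),[Z,y])=-([\varphi(y),y],Z).
\]
By (F3), the element $C=[\varphi(y),y]$ of $\frakk$ does not depend on $y$.
For $Z,Z'\in\frakk$ we have $([C,Z],Z')=-d\chi([Z,Z'])=0$, so $C$ is central
in $\frakk$. By (F2), $C=\kappa H$ for some $\kappa\in\CC$.
Finally, $(H,C)=([H,\varphi(y)],y)=(\varphi(y),y)=c$ by Euler's identity,
so $\kappa\neq0$.
\end{proof}

\begin{lemma}[Derivative of $\varphi$]
\label{lem:derivative}
For $a\in\fraknm$, the following identities hold at every $y\in\Omega$:
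\begin{align}
\kappa\,\partial_a\varphi&=[\varphi,[\varphi,a]],
\label{eq:quadratic}\\
\kappa\,a&=[y,[y,\partial_a\varphi]].
\label{eq:inverse}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $[\varphi,y]=\kappa H$ in the direction $a$ gives
$[\varphi,a]=[y,\partial_a\varphi]$.
By (F1) we have $[\varphi,\partial_a\varphi]=0$ and $[y,a]=0$.
The Jacobi identity therefore yields
\begin{align*}
[\varphi,[\varphi,a]]
&=[\varphi,[y,\partial_a\varphi]]
=[[\varphi,y],\partial_a\varphi]
=\kappa[H,\partial_a\varphi]=\kappa\,\partial_a\varphi,\\
[y,[y,\partial_a\varphi]]
&=[y,[\varphi,a]]
=[[y,\varphi],a]
=-\kappa[H,a]=\kappa\,a.
\qedhere
\end{align*}
\end{proof}

\begin{example}[Type $({\rm C}_n,n)$]
In Example~\ref{ex:C}, replace the Killing form by its multiple $\tr(xy)$.
Then $\varphi(y)=sy^{-1}$, and \eqref{eq:quadratic} is the familiar rule
$\partial_a(y^{-1})=-y^{-1}ay^{-1}$.
\end{example}

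\subsection{A condition for the strong Lefschetz property}

In this subsection $F$ is any nonzero form of degree $c$ in
$\CC[x_1,\ldots,x_N]$, and $L=\sum l_j\partial_j$ is identified with the point
$(l_1,\ldots,l_N)$.
For a function $u$ that is holomorphic near a point $p$, we write $\ord_p u$
for the least degree of a nonzero term in its Taylor series at $p$
(with $\ord_p0=\infty$).
This number is unchanged by a change of local coordinates, and by
multiplication by a holomorphic function that is nonzero at $p$.

\begin{proposition}[Sufficient condition for a Lefschetz element]
\label{prop:criterion}
Let $L\in R_1$ satisfy $F(L)\neq0$, and put $\varphi_j=\partial_jF/F$.
Assume that
\begin{enumerate}[\rm(a)]
\item
each $\partial_k\varphi_j$ is a quadratic form in
$\varphi_1,\ldots,\varphi_N$ with constant coefficients;
\item
the matrix $(\partial_k\varphi_j(L))_{j,k}$ is invertible.
\end{enumerate}
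Then $L$ is a Lefschetz element of $A=R/\Ann_R(F)$.
\end{proposition}

\begin{proof}
Let $0\le i\le c/2$, and let $P\in R_i$ satisfy $L^{c-2i}PF=0$.
Since $\dim A_i=\dim A_{c-i}$, it suffices to show that $PF=0$.

By Taylor's formula,
\[
(PF)(L+x)=\sum_{m\ge0}\frac{1}{m!}(L^mPF)(x).
\]
The $m$th term is homogeneous of degree $c-i-m$, and it vanishes for
$m\ge c-2i$. Only terms of degree greater than $i$ remain, so $\ord_L(PF)>i$.

Next, write $\varphi=(\varphi_1,\ldots,\varphi_N)$.
For any polynomial $q(z_1,\ldots,z_N)$ we have
\[
\partial_k\bigl(F\,q(\varphi)\bigr)
=F\Bigl(\varphi_k\,q(\varphi)
+\sum_j\frac{\partial q}{\partial z_j}(\varphi)\,\partial_k\varphi_j\Bigr).
\]
By (a), each differentiation thus raises the degree of $q$ by at most one.
Starting from $q=1$, we obtain
\begin{equation}
\label{eq:q}
PF=F\,q(\varphi)
\quad\text{for some polynomial $q$ of degree at most $i$.}
\end{equation}

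By (b), $\varphi$ is a local coordinate system at $L$.
As $F(L)\ne0$, it follows that
\[
\ord_{\varphi(L)}q=\ord_L(PF)>i.
\]
A polynomial of degree at most $i$ that vanishes to order greater than $i$ at
a point is zero. Hence $q=0$ and $PF=0$.
\end{proof}

\begin{example}[Monomials]
For $F=x_1^{d_1}\cdots x_N^{d_N}$ with all $d_j\ge1$, we have
$\varphi_j=d_j/x_j$. Hence $\partial_j\varphi_j=-\varphi_j^2/d_j$, and
$\partial_k\varphi_j=0$ for $k\neq j$.
The proposition applies to every $L$ with no zero coordinate, and we recover
the theorem of Stanley and Watanabe.
\end{example}

\subsection{Proof of the main theorem}

We return to the setting of Theorem~\ref{thm:main}.
Fix a basis $a_1,\ldots,a_N$ of $\fraknm$, and put $\partial_j=\partial_{a_j}$.
The functions $\varphi_j=\partial_jF/F=(\varphi,a_j)$ are the coordinates of
$\varphi\in\fraknp$ in the dual basis.

Let $L\in\Omega$.
Equation~\eqref{eq:quadratic} gives condition (a) of
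Proposition~\ref{prop:criterion}.
Equation~\eqref{eq:inverse} shows that $a\mapsto\partial_a\varphi(L)$ is
injective, which is condition (b).
So $L$ is a Lefschetz element.
As $\Omega$ is nonempty, $R/\Ann_R(F)$ has the strong Lefschetz property.
Conversely, if $L\notin\Omega$, then $L^cF=c!\,F(L)=0$.
Thus $L^c:A_0\to A_c$ is zero, and $L$ is not a Lefschetz element.

It remains to see that the Zariski open set $\Omega=\{\of\neq0\}$ is a single
$K$-orbit. It is $K$-stable because $F$ is a relative invariant.
For $y\in\Omega$, Equation~\eqref{eq:inverse} shows that $[\frakk,y]=\fraknm$,
so the orbit of $y$ is open in the classical topology.
Being the complement of a complex hypersurface, $\Omega$ is connected, and
hence it consists of one orbit.
This completes the proof of Theorem~\ref{thm:main}.
\qed

\begin{thebibliography}{99}

\bibitem{EI}
J.~Emsalem and A.~Iarrobino,
\emph{Inverse system of a symbolic power, I},
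J. Algebra \textbf{174} (1995), 1080--1090.

\bibitem{FK}
J.~Faraut and A.~Kor\'anyi,
\emph{Analysis on Symmetric Cones},
Oxford University Press, 1994.

\bibitem{LL}
E.~Looijenga and V.~A.~Lunts,
\emph{A Lie algebra attached to a projective variety},
Invent. Math. \textbf{129} (1997), 361--412; arXiv:alg-geom/9604014.

\bibitem{MW}
T.~Maeno and J.~Watanabe,
\emph{Lefschetz elements of Artinian Gorenstein algebras and Hessians of
homogeneous polynomials},
Illinois J. Math. \textbf{53} (2009), 591--603.

\bibitem{MRS}
I.~Muller, H.~Rubenthaler and G.~Schiffmann,
\emph{Structure des espaces pr\'ehomog\`enes associ\'es \`a certaines
alg\`ebres de Lie gradu\'ees},
Math. Ann. \textbf{274} (1986), 95--123.

\bibitem{NW}
T.~Nagaoka and A.~Wachi,
\emph{The strong Lefschetz property of Gorenstein algebras generated by
relative invariants},
arXiv:2403.05492 (2024).

\bibitem{SK}
M.~Sato and T.~Kimura,
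\emph{A classification of irreducible prehomogeneous vector spaces and their
relative invariants},
Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem{Sch}
W.~Schmid,
\emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen
R\"aumen},
Invent. Math. \textbf{9} (1969/70), 61--80.

\bibitem{St}
R.~P.~Stanley,
\emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property},
SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem{Wac}
A.~Wachi,
\emph{Contravariant forms on generalized Verma modules and $b$-functions},
Hiroshima Math. J. \textbf{29} (1999), 193--225.

\bibitem{Wat}
J.~Watanabe,
\emph{The Dilworth number of Artinian rings and finite posets with rank
function},
Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{11}
(1987), 303--312.

\bibitem{Xie}
Y.~Xie,
\emph{Symmetric-determinant apolarity in odd characteristic},
arXiv:2609.38212 (2026).

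\end{thebibliography}

\end{document}
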